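\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ootp}{Outline of the proof}
\newtheorem*{oftp}{Organization of this paper}
\newtheorem*{nota}{Notations}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\breve{\mathbb{Q}}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Af}{\mathbb{A}_f^p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
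\newcommand{\sS}{\mathscr{S}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bs}{\mathrm{basic}}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\VL}{VL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}

\title[Spinor Rapoport--Zink spaces for arbitrary lattices]{Rapoport--Zink spaces for spinor groups with level structure given by an arbitrary lattice}
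\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $L$ an integral quadratic $\Zp$-lattice of rank at least three, with no restriction on its discriminant. We construct the Bruhat--Tits stratification of the normal basic Rapoport--Zink space for $\GSpin(L\otimes\Qp)$ whose level is the discriminant kernel of $L$. We determine its connected components, its irreducible components, its regular locus and its formally smooth locus. These levels are in general not parahoric, and modulo the center they are arbitrarily small. The self-dual and almost self-dual cases are theorems of Howard--Pappas and Oki. As an application, we describe the basic loci of the corresponding Shimura varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral quadratic $\Zp$-lattice $L$ determines a compact open subgroup of the spinor similitude group, its \emph{discriminant kernel}. This is the level used in the theory of Borcherds products and special cycles. We study the basic locus of a spinor Shimura variety at this level, for every $L$ and every $p>2$.

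For self-dual $L$, Howard and Pappas \cite{HP} stratified the basic Rapoport--Zink space by Deligne--Lusztig varieties. Oki \cite{Oki} obtained such a stratification, and found the singular points, when $L^\vee/L$ has order $p$. He and Zhou \cite{HZ} then treated the parahoric level attached to any lattice for which $L^\vee/L$ is killed by $p$. Up to perfection, all parahoric levels are covered by G\"ortz, He and Nie \cite{GHN}. All of these works rest on the theory of affine Deligne--Lusztig varieties at parahoric level.

Here we remove the hypothesis on $L$ from Oki's theorem. The level is then no longer parahoric in general. For example, if $L$ is self-dual for the form $p^{-m}Q$, its image in $\SO(L)$ is the principal congruence subgroup of level $p^m$. The integral model is defined as a normalization, by the recipe used for maximal lattices in \cite[\S4.4]{AGHM}, and the main problem is to control this normalization.

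\subsection{Rapoport--Zink spaces for spinor similitude groups}\label{introloc}

Let $(V,Q)$ be a non-degenerate quadratic space of dimension $n\geq3$ over $\Qp$, and let $L\subset V$ be a lattice with $Q(L)\subset\Zp$. Put $G=\GSpin(V)$ and $K_p=G(\Qp)\cap C(L)^\times$, where $C(L)$ is the Clifford algebra. The image of $K_p$ in $\SO(V)$ consists of the elements of $\SO(L)$ that act trivially on $L^\vee/L$. Write $L=L_0\oplus L_1$ as an orthogonal sum with $L_0$ self-dual and $Q(L_1)\subset p\Zp$, and set
\[
N=(L_1,-Q),\qquad r=\operatorname{rank}N,\qquad w=\text{the Witt index of }L_0/pL_0 .
\]
Thus $r$ is the minimal number of generators of $L^\vee/L$.

The space $V^\sharp=V\oplus N_{\Qp}$ contains a self-dual lattice $L^\sharp$ with $L^\sharp\cap V=L$. Let $\RZ^\sharp$ be the basic Rapoport--Zink space of $L^\sharp$. Its space of special quasi-endomorphisms decomposes as $\bL^\sharp=\bL\oplus N_{\Qp}$. The Rapoport--Zink space $\RZ_{K_p}$ (Definition \ref{dfrz}) is a normal formal scheme, flat over $W=W(\overline{\mathbb F}_p)$, with an action of $\GSpin(\bL)(\Qp)$ and a finite morphism
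\[
\nu\colon\RZ_{K_p}\longrightarrow\RZ^\sharp .
\]

A lattice $\Lambda\subset\bL^\sharp$ with $p\Lambda\subset\Lambda^\vee\subset\Lambda$ is called a \emph{vertex lattice}. Let $\VL(N)$ be the set of vertex lattices with $N\subset\Lambda^\vee$. For $\Lambda\in\VL(N)$ put
\[
d(\Lambda)=\tfrac12\dim_{\Fp}\Lambda/\Lambda^\vee,\qquad \kappa(\Lambda)=\dim_{\Fp}(N\cap p\Lambda)/pN .
\]
Let $X_d$ be the Deligne--Lusztig variety of a Coxeter element of the non-split group $\SO_{2d}$ over $\Fp$. It has dimension $d-1$. Let $S_d$ be its smooth projective compactification recalled in Section \ref{hyp}.

\begin{thm}[Section \ref{struct}]\label{main1}
For every lattice $L$ as above, the following hold.
\begin{enumerate}
\item The connected components $\RZ_{K_p}^{(i)}$ of $\RZ_{K_p}$ are indexed by $i\in\Z$, and they are mutually isomorphic.
\item The reduced scheme of $\RZ_{K_p}^{(0)}$ is a disjoint union of locally closed subschemes
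\[
\RZ_{K_p}^{(0),\red}=\coprod_{\Lambda\in\VL(N)}\BT_{K_p,\Lambda}^{(0)} .
\]
The closure $\RZ^{(0)}_{K_p,\Lambda}$ of $\BT_{K_p,\Lambda}^{(0)}$ is the union of the strata indexed by the vertex lattices $\Lambda'\subset\Lambda$.
\item There are isomorphisms of schemes $\BT_{K_p,\Lambda}^{(0)}\cong X_{d(\Lambda)}$ and $\RZ_{K_p,\Lambda}^{(0)}\cong S_{d(\Lambda)}$.
\item The irreducible components of $\RZ_{K_p}^{(0),\red}$ are the $\RZ_{K_p,\Lambda}^{(0)}$ with $d(\Lambda)=n-1-w$. In particular, $\RZ_{K_p}^{\red}$ has pure dimension $n-2-w$.
\end{enumerate}
\end{thm}

The regular locus and the formally smooth locus are unions of strata.

\begin{thm}[Section \ref{struct}]\label{main2}
Let $y$ be a closed point of $\BT^{(0)}_{K_p,\Lambda}$, and put $d=d(\Lambda)$ and $\kappa=\kappa(\Lambda)$.
\begin{enumerate}
\item Suppose $r<n$. Then $\nu$ is a closed immersion. The complete local ring of $\RZ_{K_p}$ at $y$ is a complete intersection of dimension $n-1$ and embedding dimension $n-1+\max(0,\kappa-d)$. In particular, it is regular if and only if $\kappa\leq d$.
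\item Suppose $r=n$. Then $\kappa\geq d+1$, and $\RZ_{K_p}$ is regular at $y$ if and only if $\kappa=d+1$.
\item In both cases, $\RZ_{K_p}$ is formally smooth over $W$ at $y$ if and only if $N$ is a direct summand of $\Lambda^\vee$ and $\kappa<d$.
\end{enumerate}
\end{thm}

\begin{rem}
If $L^\vee/L$ has order $p$, then $N=\Zp x_0$ and $\RZ_{K_p}$ is the space of \cite{Oki}. The closed strata used there are our $\RZ_{K_p,\Lambda}^{(0)}$ with $\kappa(\Lambda)=1$, that is, with $p^{-1}x_0\in\Lambda$. So our stratification refines Oki's. Theorem \ref{main2} gives back the regularity of that space and its non-smooth locus $d=\kappa=1$.

If $p$ kills $L^\vee/L$ and $r\geq2$, then $K_p$ is smaller than the parahoric subgroup of \cite{HZ}, and neither theorem contains the other. Like \cite{HP,Oki,HZ}, we do not treat $p=2$.
\end{rem}

\subsection{Basic loci of Shimura varieties}\label{introglob}

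Let $\bV$ be a quadratic space over $\Q$ of signature $(n-2,2)$ with $\bV_{\Qp}=V$, and let $(\bG,\bX)$ be the Shimura datum of $\bG=\GSpin(\bV)$. Let $K=K_pK^p$, with $K^p$ small as in Section \ref{lattices}. We define $\sS_K$ as the normalization, in $\Sh_K(\bG,\bX)$, of the smooth integral model attached to $L^\sharp$. Let $\overline{\sS}{}_K^{\bs}$ be the basic (that is, supersingular) locus of its geometric special fiber.

Let $\bV'$ be the positive definite space with the dimension and determinant of $\bV$ whose Hasse invariants differ from those of $\bV$ exactly at $p$ and $\infty$. Put $\bI=\GSpin(\bV')$. The group $\bI(\Q)$ acts on $\Z$ by translation through the $p$-adic valuation of the spinor similitude.

\begin{thm}[Section \ref{global}]\label{main3}
\begin{enumerate}
\item The basic locus is non-empty and has pure codimension $w$ in the special fiber. Its irreducible components are birational to $S_{n-1-w}$.
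\item Let $\VL_{\max}(N)=\{\Lambda\in\VL(N)\mid d(\Lambda)=n-1-w\}$. Then
\begin{align*}
\pi_0(\overline{\sS}{}_K^{\bs})&\cong\bI(\Q)\backslash(\Z\times\bG(\Af)/K^p),\\
\Irr(\overline{\sS}{}_K^{\bs})&\cong\bI(\Q)\backslash(\Z\times\VL_{\max}(N)\times\bG(\Af)/K^p).
\end{align*}
\item The scheme $\sS_K$ is regular outside the basic locus.
\end{enumerate}
\end{thm}

By taking finite quotients we reach every level that contains the central units.

\begin{thm}[Section \ref{global}]\label{main4}
Let $U_p\subset G(\Qp)$ be a compact open subgroup containing $\Zp^\times$. There is a lattice $L$ such that $K_p$ is a normal subgroup of $U_p$ and the action of $U_p/K_p$ on $\Sh_K(\bG,\bX)$ extends to $\sS_K$. The quotient is a normal flat model of $\Sh_{U_pK^p}(\bG,\bX)$. Its basic locus has a finite stratification in which each stratum is universally homeomorphic to the quotient of some $X_d$ by a finite group.
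\end{thm}

The model in Theorem \ref{main4} is built from $L$, and we do not claim that it depends only on $U_p$.

\begin{ootp}
As in \cite{MP} and \cite{Oki}, we work with the special cycle $Z(N)\subset\RZ^\sharp$. Its reduced scheme is read off from \cite{HP}; see also \cite{Soylu,LZ}. In Oki's case $\RZ_{K_p}=Z(N)$. In general the generic fiber of $Z(N)$ is a union of pieces of many levels, and $\RZ_{K_p}$ is the normalization of the closure of one piece. We must show that this closure contains all of $Z(N)^{\red}$, and that normalizing it does not change the strata.

We find equations for the closure. Over each complete local ring of the ambient Shimura variety we construct a one-dimensional formal group, and a homomorphism $x\mapsto f_x$ from special endomorphisms to its points, such that $x$ deforms exactly where $f_x=0$. This imitates the formal Brauer group of a K3 surface and its use by Artin \cite{Artin}. The closure is then cut out by a level condition in the sense of Drinfeld \cite{Drinfeld}. Its tangent spaces are computed with Ogus's bases \cite{Ogus79}, in the spirit of \cite{Ogus01}. For $r<n$ this shows that the closure is already normal.

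For $r=n$ the level condition defines a union of two closures, and this union is not normal. A computation of tangent cones shows that each of the two has exactly one branch at every supersingular point, which is enough.

Some cases of the local results were known. For $r=1$ the closure is a difference divisor, whose regularity is a theorem of Zhu \cite{Zhu}. Flatness of special divisors is in \cite{LZ}, and flatness of special cycles of small codimension is in \cite{HM}. The locus where $N$ spans a direct summand of rank $r$ in de Rham cohomology is described by quadrics in \cite{MP}.
\end{ootp}

\begin{oftp}
Section \ref{prelim} contains the deformation theory. Sections \ref{models} and \ref{rz} introduce the integral models and the Rapoport--Zink spaces. Section \ref{local} treats vertex lattices and the local rings at supersingular points. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{struct}, and Theorems \ref{main3} and \ref{main4} in Section \ref{global}.
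\end{oftp}

\begin{nota}
We put $k=\overline{\mathbb F}_p$ and $\Qpb=W[1/p]$, with Frobenius $\sigma$. We write $[x,y]=Q(x+y)-Q(x)-Q(y)$. A ring in a subscript denotes extension of scalars. An \emph{$\cO$-point} is a point with values in the ring of integers $\cO$ of some finite extension of $\Qpb$.
\end{nota}

\section{Preliminaries}\label{prelim}

\subsection{Quadratic lattices and the ambient Shimura variety}\label{lattices}

Since $N=L_1$ as a module, we can define a lattice in $V^\sharp=V\oplus N_{\Qp}$ by
\begin{equation}\label{glue}
L^\sharp=L_0\oplus\{(v,v)\mid v\in L_1\}\oplus\{(v,-v)\mid v\in L_1^\vee\}.
\end{equation}
The last two summands are totally isotropic and dual to each other. So $L^\sharp$ is self-dual of rank $n+r$, and $L^\sharp/pL^\sharp$ has Witt index $w+r$. We have $L^\sharp\cap V=L$ and $L^\sharp\cap N_{\Qp}=N$.

Put $G^\sharp=\GSpin(V^\sharp)$ and $K_p^\sharp=\GSpin(L^\sharp)(\Zp)$. The group $K_p^\sharp$ surjects onto $\SO(L^\sharp)$ with kernel $\Zp^\times$. The pointwise stabilizer of $N$ in $G^\sharp$ is $G$, and $K_p=G(\Qp)\cap K_p^\sharp$ \cite[Lemma 2.6]{MP}.

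Fix $\bV$ as in Section \ref{introglob}, and a positive definite $\Z_{(p)}$-lattice $\bN$ with $\bN_{\Zp}=N$. Both exist for any given $L$: diagonalize, and approximate the entries by rational numbers of the required signs. Put $\bV^\sharp=\bV\oplus\bN_\Q$ and $\bG^\sharp=\GSpin(\bV^\sharp)$. Take a sufficiently small compact open subgroup $K^{\sharp,p}\subset\bG^\sharp(\Af)$, and let $K^p=K^{\sharp,p}\cap\bG(\Af)$.

Let $\sS^\sharp$ be Kisin's smooth model over $\Z_{(p)}$ of the Shimura variety of $\bG^\sharp$ of level $K_p^\sharp K^{\sharp,p}$ \cite{Kisin}. It is finite over a Siegel moduli scheme and carries the Kuga--Satake abelian scheme $\cA$. We refer to \cite[\S\S4--5]{MP} for special endomorphisms of $\cA$.

\subsection{Deformations of special endomorphisms}\label{deform}

Fix $z\in\sS^\sharp(k)$, and let $\mathbb D$ be the contravariant Dieudonn\'e module of $\cA_z[p^\infty]$. The crystalline realization of $L^\sharp$ is a direct summand $M\subset\End_W(\mathbb D)$, self-dual for $Q(x)=x\circ x$. Conjugation by Frobenius is a $\sigma$-linear isometry $\Phi$ of $M[1/p]$. The point $z$ is supersingular if and only if all slopes of $\Phi$ are zero \cite[Lemma 4.2.4]{HP}. The special endomorphisms of $\cA_z[p^\infty]$ form the $\Zp$-module
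\[
\Xi=\{x\in M\mid\Phi x=x\}.
\]

Choose an isotropic $e_+\in M$ lifting a generator of the Hodge line in $M/pM$, and an isotropic $e_-\in M$ with $[e_+,e_-]=1$. Let $M^0$ be their orthogonal complement. Then
\[
M':=\Phi^{-1}M=pWe_-\oplus M^0\oplus p^{-1}We_+,\qquad M\cap M'=pWe_-\oplus M^0\oplus We_+ .
\]
Let $(m_i)$ be a basis of $M^0$, and put
\[
R=W[[t_1,\dots,t_{n+r-2}]],\qquad \ft=(t_1,\dots,t_{n+r-2}),\qquad\fm=(p)+\ft,\qquad t=\textstyle\sum t_im_i\in M_R .
\]
Extend $\sigma$ to $R$ by $\sigma(t_i)=t_i^p$, and write $\Phi$ also for $\Phi\otimes\sigma$. Let $u\in\SO(M_R)$ be given by
\[
ue_-=e_-,\qquad um=m+[m,t]e_-\quad(m\in M^0),\qquad ue_+=e_+-t-Q(t)e_- .
\]

We use the description of the deformation space due to Faltings and Kisin \cite[\S1.5 and Proposition 2.3.5]{Kisin}; computations with it in the present setting appear in \cite{MST}. It identifies the complete local ring of $\sS^\sharp_W$ at $z$ with $R$ in such a way that the following hold for $X=\cA_R[p^\infty]$.
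\begin{itemize}
\item The value on $R$ of the Dieudonn\'e crystal of $X$ is $\mathbb D_R$, and $M_R$ is stable under the connection $\nabla$.
\item The Frobenius of $M_R[1/p]$ is $F=u\circ\Phi$.
\item For an $R$-algebra $S$, an element of $M_S$ preserves the Hodge filtration of $\mathbb D_S$ if and only if it is orthogonal to $e_+$.
\end{itemize}
Put $\Fil^0=M^0_R\oplus Re_+$, and let $\pr\colon M_R\to\Fil^0$ be the projection along $e_-$. We have $F(\Fil^0)\subset M_R$ and $pF(M_R)\subset M_R$. For $y\in M_R$ put
\[
\ang{y}=[uy,e_+]=[y,e_+]+[y,t]-Q(t)[y,e_-].
\]
The map $y\mapsto\ang y$ induces an isomorphism
\begin{equation}\label{cotangent}
(M\cap M')/pM'\cong\fm/\fm^2 .
\end{equation}

Define $c_j\in M_R$ by $c_1=pFe_-$ and $c_{j+1}=F(\pr c_j)$. Put $v_0=p$ and $v_j=[c_j,e_+]$ for $j\geq1$. Put $\gamma_0=pe_-$, and for $j\geq 1$ let $\gamma_j\in M$ be the constant term of $c_j$. Then $\gamma_1=\Phi\gamma_0$ and $v_1=\ang{\gamma_1}$. For $j\geq1$ we have $\gamma_{j+1}=\Phi(\pr\gamma_j)$, so that
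\begin{equation}\label{gamma}
\gamma_{j+1}\in\Phi\gamma_j+W\gamma_1\qquad\text{if }\gamma_j\in M\cap M'.
\end{equation}
Finally, put $l_m=[F^me_-,e_+]\in p^{-m}R$ and $l(T)=\sum_{m\geq0}l_mT^{p^m}$. Note that $l'(T)\in1+TR[[T]]$.

\begin{lem}\label{fg}
The series $l$ is the logarithm of a formal group law $B$ over $R$, and
\[
[p]_B(T)=\sum_{j\geq0}v_jT^{p^j}U_j(T)\qquad\text{with }U_j\in R[[T]]^\times .
\]
\end{lem}

\begin{proof}
Induction on $m\geq1$ gives $pF^me_-=\sum_{j=1}^m\sigma^j(l_{m-j})c_j$. Setting $\sigma(T)=T^p$, we obtain
\[
l(T)=T+\sum_{j\geq1}\frac{v_j}{p}\,\sigma^j(l(T)).
\]
Hazewinkel's functional equation lemma \cite[\S2.2]{Haz} says that, for a series satisfying such an equation with $v_j\in R$, the series $B=l^{-1}(l(T_1)+l(T_2))$ has coefficients in $R$.

Let $g=[p]_B(T)$. Expanding both sides of $l(g)=pl(T)$ by the functional equation gives
\[
g=pT+\sum_{j\geq1}v_j\sum_{m\geq0}\sigma^j(l_m)\,\frac{\sigma^j(g)^{p^m}-g^{p^{j+m}}}{p}.
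\]
The inner sum is integral, because the numerator is divisible by $p^{m+1}$. Its lowest term is $(1-p^{p^j-1})T^{p^j}$.
\end{proof}

\begin{prop}\label{fx}
There is a group homomorphism $\Xi\to(\fm,+_B)$, $x\mapsto f_x$, such that the locus where $x$ lifts to an endomorphism of $X$ is defined by the ideal $(f_x)$.
\end{prop}

\begin{proof}
\emph{Step 1: construction.} The sequence $F^mx$ converges $\ft$-adically to an element $\tilde x\in M\otimes\Qpb[[t_1,\dots,t_{n+r-2}]]$ with $F\tilde x=\tilde x$ and $\tilde x\equiv ux\bmod\ft^p$. We have $\nabla\tilde x=0$, since $\nabla\tilde x$ is fixed by Frobenius and Frobenius raises the $\ft$-adic order of a differential form.

For $g\in\fm$ put $E(g)=\sum_{m\geq 0}g^{p^m}F^me_-$. This converges coefficientwise, and $[E(g),e_+]=l(g)$. The binomial formula gives
\[
\delta_m(g):=p^{-m-1}\bigl(\sigma(g)^{p^m}-g^{p^{m+1}}\bigr)\in(p,g)^{p^m-m-1}.
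\]
For any $f\in\fm$, the vector $x^\flat=\tilde x-E(f)$ satisfies
\begin{equation}\label{key}
x^\flat+fe_-=Fx^\flat+\sum_{m\geq0}\delta_m(f)(pF)^{m+1}e_- ,
\end{equation}
and the last sum lies in $M_R$.

We choose $f$ so that $x^\flat\in\Fil^0$, by approximation modulo $\ft^j$. We have $[x,e_+]\in pW$ because $x\in M'$. Since $p>2$, the reduction of $l$ modulo $\ft$ is a bijection of $pW$, and $E(g)\in M_R$ for $g\in pW$. This settles $j=1$. Suppose that $x^\flat\in\Fil^0$ modulo $\ft^j$. By \eqref{key}, $x^\flat$ is integral modulo $\ft^{pj}$. Adding to $f$ a homogeneous polynomial $b\in R$ of degree $j$ changes $E(f)$ modulo $\ft^{j+1}$ by the integral vector $b\sum_m f^{p^m-1}(pF)^me_-$. The pairing of this vector with $e_+$ is $bl'(f)$. As $l'(f)$ is a unit, a suitable $b$ gives $x^\flat\in\Fil^0$ modulo $\ft^{j+1}$.

Let $f_x$ be the limit. Then $l(f_x)=[\tilde x,e_+]$. The same approximation shows that $l$ is injective on $\fm$. Hence $x\mapsto f_x$ is a homomorphism.

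\emph{Step 2: if $x\neq0$, then $f_x\notin pR$.} If $f_x\in pR$, then $l(f_x)\in pR$. Since $l(f_x)\equiv\ang x\bmod\ft^p$ and $\ang x$ has degree at most $2$, we get $\ang x\in pR$, and so $x\in pM$. This proves the claim for $x\notin p\Xi$. In the same way, $\gamma_1\notin pM$ shows that $v_1$ has order at most $2$ in $R/pR$. For $g\in\fm\setminus pR$, Lemma \ref{fg} gives
\[
[p]_B(g)\equiv g^p\bigl(v_1U_1(g)+g^{p^2-p}b\bigr)\pmod p
\]
for some $b\in R$, and this is non-zero. The claim follows for all $x\neq0$.

\emph{Step 3: $x$ lifts to $R/(f)$.} Here $x\neq0$ and $f=f_x$. Let $\mathcal R$ be the $p$-adic completion of the divided power envelope of $(p,f)\subset R$, compatible with the divided powers of $p$. It is $p$-torsion free by Step 2. Consider
\[
\hat x=x^\flat+\sum_{m\geq0}\frac{f^{p^m}}{p^m}(pF)^me_-\in M_{\mathcal R}.
\]
Both $F\hat x-\hat x$ and $\nabla\hat x$ are given by series with terms in $M_R$, respectively $\bigoplus M_R\,dt_i$, which converge $(p,f)$-adically. For the first this is the computation giving \eqref{key}. For the second, note that $\nabla(F^me_-)$ is integral, because $\sigma^m$ is divisible by $p^m$ on differentials. The same series compute $F\tilde x-\tilde x$ and $\nabla\tilde x$, so both sums are zero.

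Thus $\hat x$ is an endomorphism of the Dieudonn\'e crystal of $X$ over $R/(p,f)$ \cite[\S2.2]{dJ}, and it specializes to $x$. The Dieudonn\'e functor is fully faithful over an excellent local complete intersection of characteristic $p$ \cite[Theorem 4.6]{dJM}. So $x$ lifts to $R/(p,f)$, with crystalline realization $\hat x$. The value of $\hat x$ on the thickening $R/(f)$ is $x^\flat$, which is orthogonal to $e_+$. By Grothendieck--Messing theory, $x$ lifts to $R/(f)$.

\emph{Step 4: $x$ lifts no further.} Otherwise $x$ lifts to $S=R/f\fm$. By Step 2 we have $pS\cap fS=0$. So $(p,f)S$ has divided powers which are the usual ones on $pS$ and are trivial on $fS$. The value of $\hat x$ on this thickening is $x^\flat+fe_-$. It must preserve the Hodge filtration, so $f=0$ in $S$. This is absurd.
\end{proof}

\begin{lem}\label{expand}
Let $x\in\Xi$.
\begin{enumerate}
\item We have $f_x\equiv\ang x$ and $v_j\equiv\ang{\gamma_j}$ modulo $\fm^2$, for all $j\geq0$.
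\item Suppose $v_1\in\fm$. Then, modulo $\fm\cdot(p,v_1)+\ft^{2p}$,
\[
f_x\equiv\ang x-[x,\Phi e_-]\ang{\Phi t},\qquad v_j\equiv\ang{\gamma_j}-[\gamma_j,\Phi e_-]\ang{\Phi t}\quad(j\geq1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq 1$ we have $c_j\equiv u\gamma_j\bmod\ft^p$, so $\pr c_j\equiv\pr\gamma_j-[\gamma_j,e_-]t\bmod\ft^2$. Moreover $v_{j+1}=\ang{\Phi\pr c_j}$, $\sigma[\gamma_j,e_-]=[\gamma_{j+1},\Phi e_-]$ and $[\gamma_1,\Phi e_-]=0$. This proves the assertions on $v_j$.

Put $f=f_x$. For $m\geq1$, the constant term of $l_mf^{p^m}$ is divisible by $p^2$ and its linear terms are divisible by $p$. So (i) follows from $l(f)\equiv\ang x\bmod\ft^p$.

For (ii), note that $(pF)^2e_-=\sigma(v_1)c_1+pc_2$ and that the ideal $(p,v_1)$ is stable under $\sigma$. Hence \eqref{key} gives
\begin{equation}\label{key2}
x^\flat+fe_-\equiv u\bigl(\Phi x^\flat+\delta_0(f)\gamma_1\bigr)\pmod{\fm\cdot(p,v_1)M_R}.
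\end{equation}
The constant term of the left side is congruent to $x$ modulo $p^2$. So the same holds for $\Phi x^\flat+\delta_0(f)\gamma_1$. The linear terms of $\delta_0(f)$ are divisible by $p$. Applying $\pr$ to \eqref{key2}, we find that the linear part of $x^\flat$ is $-[x,e_-]t$ modulo $p$. Pairing \eqref{key2} with $e_+$ now gives
\[
f\equiv\ang{\Phi x^\flat}+\delta_0(f)v_1\equiv\ang x-\sigma([x,e_-])\ang{\Phi t}.
\]
Finally $\sigma[x,e_-]=[x,\Phi e_-]$, since $\Phi x=x$.
\end{proof}

\begin{lem}\label{finht}
Suppose that $z$ is not supersingular. Then there is a least $h\geq1$ such that $v_h$ is a unit. For any basis $(x_i)$ of $\Xi$, the elements $v_0,\dots,v_{h-1}$ and $f_{x_i}$ are part of a regular system of parameters of $R$.
\end{lem}

\begin{proof}
Suppose that $\gamma_0,\dots,\gamma_{j-1}\in M\cap M'$, and put $E_j=pM'+W\Xi+\sum_{i<j}W\gamma_i$. By \eqref{gamma} and $pM\subset pM'+W\gamma_0$, we have $\Phi E_j\subset E_j+W\gamma_j$. If $\gamma_j\in E_j$, then $\Phi$ maps a lattice into itself, and by self-duality all its slopes are zero. So $\gamma_j\notin E_j$. Since $(M\cap M')/pM'$ has finite length, $h$ exists, and $\gamma_0,\dots,\gamma_{h-1}$ are $k$-linearly independent modulo $E_0$.

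If $y\in W\Xi\cap pM'$, then $\Phi y\in W\Xi\cap(pM'+W\gamma_0)$. As $\gamma_0\notin E_0$, this forces $\Phi y\in pM'$. So the kernel of $\Xi\otimes k\to M'/pM'$ is defined over $\Fp$. It is zero because $\Xi\cap pM'=p\Xi$. Now apply \eqref{cotangent} and Lemma \ref{expand} (i).
\end{proof}

\subsection{Primitive deformations}\label{prim}

Suppose given an embedding $N\subset\Xi$. Choose a basis $(x_i)$ of $\Xi$ such that $p^{a_1}x_1,\dots,p^{a_r}x_r$ is a basis of $N$, with $a_i>0$ exactly for $i\leq s$. Thus $s=\dim_{\Fp}(N\cap p\Xi)/pN$. Put
\[
\ff=(f_{p^{a_1}x_1},\dots,f_{p^{a_r}x_r}),\qquad\fp=(f_{x_1},\dots,f_{x_s}),\qquad\fv=(v_0,v_1,v_2,\dots).
\]
The ideal $\ff$ defines the locus where $N$ lifts. An $\cO$-point of $R/\ff$ is called \emph{primitive} if no element of $N\setminus pN$ is divisible by $p$ in $\End(X_\cO)$.

\begin{prop}\label{drinfeld}
Assume $\dim R/(\ff,p)\leq n-2$. There is an ideal $\fa\supset\ff$ with the following properties.
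\begin{enumerate}
\item Either $\fa=R$, or $\fa$ is generated by $r$ elements which together with $p$ form a regular sequence.
\item $\Spec(R/\fa)[1/p]$ is the open subscheme of $\Spec(R/\ff)[1/p]$ whose closed points are the primitive points.
\item $\fa+\fp\fv=\ff+(v_0,\dots,v_{s-1})+\fp\fv$.
\end{enumerate}
\end{prop}

\begin{proof}
By assumption, $p$ and the $r$ generators of $\ff$ form a regular sequence. For $j\leq s$ put $y_j=p^{a_j-1}x_j$. For $0\leq i\leq s$ consider the distinguished polynomial
\[
P_i(T)=\prod_{0\leq b_1,\dots,b_i<p}\bigl(T-f_{b_1y_1+\dots+b_iy_i}\bigr).
\]
Let $\fa_i$ be generated by $f_{py_1},\dots,f_{py_i}$ and by the coefficients of the remainder of $[p]_B(T)$ under Weierstrass division by $P_i$. Put $\fa=\fa_s+\ff$.

At any $\cO$-point of $R$ the zeros of $[p]_B$ are simple, because $[p]_B'(T)=p\,l'(T)/l'([p]_B(T))$. We show by induction that $\fa_i$ is generated by $i$ elements, starting from $\fa_0=0$. Write $[p]_B=P_{i-1}q$ over $R/\fa_{i-1}$, and put $\fa_i'=\fa_{i-1}+(q(f_{y_i}))$. Then
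\[
(f_{py_1},\dots,f_{py_i})\subset\fa_i'\subset\fa_i ,
\]
where the second inclusion holds because $P_{i-1}$ is not a zero divisor in $(R/\fa_i)[[T]]$. We may assume $\fa_i'\neq R$. The ideal $(\fa_i',p)$ has $i+1$ generators and height at least $i+1$, so $R/\fa_i'$ is flat over $W$.

At an $\cO$-point of $R/\fa_i'$, the roots of $P_{i-1}$ form a subgroup of $B[p]$ of order $p^{i-1}$, and $f_{y_i}$ is a $p$-torsion point outside it. Hence the differences of the $p^i$ roots of $P_i$ are units in $(R/\fa'_i)[1/p]$. The remainder has degree less than $p^i$ and vanishes at these roots, so it is zero in this ring. By flatness $\fa_i=\fa_i'$.

Thus $\fa$ is generated by $r$ elements, and (i) follows from $\ff\subset\fa$ by the same height argument.

An $\cO$-point of $R/\ff$ is primitive if and only if no element of $(\Xi\cap p^{-1}N)\setminus N$ lifts to it. By Proposition \ref{fx}, this means that the roots of $P_s$ are distinct. They are distinct at every $\cO$-point of $R/\fa$. Conversely, the remainder vanishes on the open subscheme of $\Spec(R/\ff)[1/p]$ where they are distinct. This proves (ii).

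We have $P_s\equiv T^{p^s}\bmod\fp$. Divide each $T^{p^j}U_j$ in Lemma \ref{fg} by $P_s$. This shows that the remainder of $[p]_B$ is congruent modulo $\fp\fv$ to the part of $[p]_B$ of degree less than $p^s$. The coefficients of that part generate $(v_0,\dots,v_{s-1})$, which proves (iii).
\end{proof}

\begin{cor}\label{nonss}
If $z$ is not supersingular, then $\dim R/(\ff,p)\leq n-2$, and $R/\fa$ is zero or regular.
\end{cor}

\begin{proof}
Let $h$ be as in Lemma \ref{finht}. Modulo $(v_0,\dots,v_{h-1})$, the series $[p]_B(T)$ is a unit times $T^{p^h}$. So $\ff+(v_0,\dots,v_{h-1})$ has the same radical as $(f_{x_1},\dots,f_{x_r},v_0,\dots,v_{h-1})$, and its height is $r+h$. Therefore $(\ff,p)$ has height $r+1$.

Proposition \ref{drinfeld} (iii) gives $\fa+\fp=(f_{x_1},\dots,f_{x_r},v_0,\dots,v_{s-1})$. If $\fa\neq R$, then $s\leq h$, and $R/(\fa+\fp)$ is regular of dimension $n-1-s$. So the maximal ideal of $R/\fa$ is generated by $n-1=\dim R/\fa$ elements.
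\end{proof}

\section{Integral models}\label{models}

Let $\sZ\to\sS^\sharp$ classify the isometric maps from $\bN$ to the $\Z_{(p)}$-module of special endomorphisms of $\cA$ whose prime-to-$p$ realization is carried by the level structure to the $K^{\sharp,p}$-orbit of the inclusion $\bN\subset\bV^\sharp\otimes\Af$. The last condition is open and closed. We recall some standard facts from \cite[\S6]{MP} and \cite[\S2]{HM}.

The morphism $\sZ\to\sS^\sharp$ is finite and unramified. A point of $\sZ(k)$ gives a point $z$ and an embedding $N\subset\Xi$. The complete local ring of $\sZ_W$ there classifies the deformations of $z$ to which $N$ lifts, so it is $R/\ff$. The generic fiber $\sZ_\Q$ is a disjoint union of Shimura varieties for $(\bG,\bX)$, according to the decomposition into $G(\Qp)$-orbits in
\begin{equation}\label{complex}
\sZ(\mathbb C)=\bG(\Q)\backslash\bigl(\bX\times\{g\in G^\sharp(\Qp)/K_p^\sharp\mid N\subset gL^\sharp\}\times\bG(\Af)/K^p\bigr).
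\end{equation}
The orbit of $g=1$ gives $\Sh_K=\Sh_K(\bG,\bX)$.

Let $\sZ^{\mathrm{pr}}\subset\sZ_\Q$ be the open and closed subscheme where $N$ is a direct summand of $gL^\sharp$. Equivalently, no element of $N\setminus pN$ kills $\cA[p]$. By flatness of $\cA[p]$, this agrees on $\cO$-points with the notion in Section \ref{prim}.

If $r=n$, then $N/pN$ is a Lagrangian of $L^\sharp/pL^\sharp$. Let $\pi\in C(L^\sharp)$ be the product of the elements of a basis of $N$. The center of the even Clifford algebra $C^+(L^\sharp)$ is $\Zp\times\Zp$. Let $\zeta\neq\pm1$ be its element with $\zeta^2=1$ and $\zeta\pi\equiv\pi\bmod p$. Left multiplication by $\zeta$ is right multiplication by $\zeta$ composed with the grading involution. So it defines an endomorphism of $\cA[p^\infty]$ over $\sS^\sharp$. Over $\sZ$, the element $\pi$ also acts on $\cA[p^\infty]$.

\begin{lem}\label{sign}
If $r<n$, then $\sZ^{\mathrm{pr}}=\Sh_K$. If $r=n$, then $\sZ^{\mathrm{pr}}=\sZ^+\sqcup\sZ^-$, where $\sZ^\pm$ is the locus on which $(\zeta\mp1)\pi$ kills $\cA[p]$. In this case $\sZ^+=\Sh_K$, and the abelian variety at any geometric point of $\sZ^\pm$ is isogenous to the one at some point of $\sZ^\mp$.
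\end{lem}

\begin{proof}
Suppose that $N$ is a direct summand of $gL^\sharp$. By Witt's theorem over local rings \cite[\S4]{Kneser}, $g^{-1}|_N$ extends to an isometry $h$ of $L^\sharp$. If $g_1$ and $g_2$ give isometries of the same determinant, then $g_1^{-1}|_N$ and $g_2^{-1}|_N$ differ by an element of $K_p^\sharp$, so $g_2\in G(\Qp)g_1K_p^\sharp$. If $r<n$, a reflection in a vector of $L_0$ changes $\det h$ without changing $h|_N$. So there is only one orbit.

Let $r=n$. The automorphism $h$ of $C(L^\sharp)$ sends $\zeta$ to $\det(h)\zeta$. Hence $\zeta h(\pi)\equiv\det(h)h(\pi)\not\equiv0\bmod p$, and the sign in the statement is $\det h$. Both signs occur, because $\SO(V^\sharp)$ is transitive on the isometric embeddings of $N_{\Qp}$. Finally, changing $g$ in \eqref{complex} changes the abelian variety by an isogeny.
\end{proof}

Let $\sD$ be the closure of $\sZ^{\mathrm{pr}}$ in $\sZ$. If $r=n$, let $\sD^\pm$ be the closure of $\sZ^\pm$. If $r<n$, put $\sD^+=\sD$. In both cases, \emph{$\sS_K$ is the normalization of $\sD^+$}.

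\section{Rapoport--Zink spaces}\label{rz}

\subsection{The hyperspecial case}\label{hyp}

Let $\Omega$ be the non-split quadratic space of dimension $2d$ over $\Fp$. The Lagrangians $\cK\subset\Omega_k$ with $\dim(\cK+\sigma\cK)=d+1$ form a smooth projective variety with two isomorphic connected components. We denote either component by $S_d$. The Lagrangians containing no non-zero rational vector form the dense open subvariety $X_d\subset S_d$, which is the Deligne--Lusztig variety of a Coxeter element \cite[\S\S5.3, 6.5]{HP}.

Fix a supersingular point of $\sS^\sharp(k)$, and let $\RZ^\sharp$ be the Rapoport--Zink space based at it. The special quasi-endomorphisms of $\cA$ at this point form the positive definite space that differs from $\bV^\sharp$ only by its Hasse invariants at $p$ and $\infty$ \cite[\S7.2]{HP}. We identify this space with $\bV'\oplus\bN_\Q$, and put $\bL=\bV'_{\Qp}$ and $\bL^\sharp=\bL\oplus N_{\Qp}$. After moving the base point by a prime-to-$p$ Hecke operator, we may assume that its level structure is the identity on $\bN$.

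\begin{thm}[{\cite[\S\S5--7]{HP}}]\label{hp}
\begin{enumerate}
\item We have $\RZ^\sharp=\coprod_{i\in\Z}\RZ^{\sharp,(i)}$. An element of $\GSpin(\bL^\sharp)(\Qp)$ shifts $i$ by the valuation of its spinor similitude.
\item For a vertex lattice $\Lambda$, the space $(\Lambda/\Lambda^\vee,pQ)$ is non-split of dimension $2d(\Lambda)\geq 2$. The maximal vertex lattices are those with $d(\Lambda)=n-1-w$.
\item There is a locally finite stratification $\RZ^{\sharp,(i),\red}=\coprod_\Lambda\BT^{\sharp,(i)}_\Lambda$ with $\BT_\Lambda^{\sharp,(i)}\cong X_{d(\Lambda)}$. The closure of a stratum is $\RZ_\Lambda^{\sharp,(i)}=\coprod_{\Lambda'\subset\Lambda}\BT_{\Lambda'}^{\sharp,(i)}\cong S_{d(\Lambda)}$.
\item At a $k$-point of $\BT_\Lambda^{\sharp,(i)}$ we have $\Xi=\Lambda^\vee$ and $\Lambda_W^\vee\subset M'\subset\Lambda_W$, in the notation of Section \ref{deform}. The Lagrangian $\cK=M'/\Lambda_W^\vee$ satisfies $\dim(\cK+\dots+\Phi^j\cK)=d(\Lambda)+j$ for $0\leq j\leq d(\Lambda)$.
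\item The completion of $\sS^\sharp_W$ along its supersingular locus is the \'etale quotient
\[
\GSpin(\bV'\oplus\bN_\Q)(\Q)\backslash(\RZ^\sharp\times\bG^\sharp(\Af)/K^{\sharp,p}).
\]
\end{enumerate}
\end{thm}

The value in (ii) is the formula of \cite{HP} for a self-dual lattice of rank $n+r$ and Witt index $w+r$.

\subsection{Definition and uniformization}

Let $Z(N)\subset\RZ^\sharp$ be the closed formal subscheme on which the elements of $N$ are endomorphisms of the universal $p$-divisible group. By rigidity of quasi-isogenies, the pull-back of $\sZ$ to $\RZ^\sharp\times\{g\}$ is a disjoint union of such loci. They are indexed by the isometric maps $\iota\colon\bN\to\bV'\oplus\bN_\Q$ for which $g^{-1}\iota$ lies in the $K^{\sharp,p}$-orbit of the inclusion. By Witt's theorem, the group in Theorem \ref{hp} (v) is transitive on all isometric maps $\iota$, with stabilizer $\bI(\Q)$. So the completion of $\sZ_W$ along its supersingular locus is
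\begin{equation}\label{unifZ}
\bI(\Q)\backslash(Z(N)\times\bG(\Af)/K^p).
\end{equation}

\begin{dfn}\label{dfrz}
We define $\nu\colon\RZ_{K_p}\to Z(N)\subset\RZ^\sharp$ as the pull-back of the finite morphism $\sS_K\to\sZ$ to $Z(N)\times\{1\}$. We write $D$ and $D^\pm$ for the pull-backs of $\sD$ and $\sD^\pm$. A superscript $(i)$ denotes the part lying over $\RZ^{\sharp,(i)}$.
\end{dfn}

This follows the global constructions of \cite{HP} and \cite{HK}. The next proof shows that the result is of a local nature.

\begin{prop}\label{unif}
The group $\GSpin(\bL)(\Qp)$ preserves $D$ and $D^\pm$, and it acts on $\RZ_{K_p}$. The completions of $\sD_W$, $\sD^\pm_W$ and $\sS_{K,W}$ along their supersingular loci are given by \eqref{unifZ}, with $Z(N)$ replaced by $D$, $D^\pm$ and $\RZ_{K_p}$ respectively.
\end{prop}

\begin{proof}
By excellence, the pull-back of $\sD$ or $\sD^\pm$ to $Z(N)\times\{g\}$ has complete local rings which are reduced and flat over $W$. So it is determined by its $\cO$-points. By Lemma \ref{sign}, these are characterized in terms of the $p$-divisible group with its actions of $N$ and $\zeta$. Hence the pull-back is independent of $g$ and stable under $\GSpin(\bL)(\Qp)$. Normalization of excellent schemes commutes with completion and with \'etale base change. So $\RZ_{K_p}$ is the normalization of $D^+$, and the remaining assertions follow.
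\end{proof}

Since $n\geq3$, the spinor similitude of $\GSpin(\bL)(\Qp)$ is surjective. This group therefore permutes the indices $i\in\Z$ transitively.

\section{The special cycle and its primitive part}\label{local}

\subsection{Vertex lattices}

By Theorem \ref{hp} (iv),
\begin{equation}\label{Zred}
Z(N)^{(i),\red}=\coprod_{\Lambda\in\VL(N)}\BT_\Lambda^{\sharp,(i)} .
\end{equation}
For $\Lambda\in\VL(N)$, consider the non-degenerate quadratic space $U_\Lambda=\Lambda^\vee/p\Lambda$ over $\Fp$. The image $\overline N$ of $N$ in $U_\Lambda$ is totally isotropic of dimension $r-\kappa(\Lambda)$.

The vertex lattices $\Lambda'\supset\Lambda$ correspond to the totally isotropic subspaces $P=p\Lambda'/p\Lambda$ of $U_\Lambda$. We have $d(\Lambda')=d(\Lambda)+\dim P$, and $\Lambda'\in\VL(N)$ if and only if $P\perp\overline N$. In particular $U_\Lambda$ has Witt index $n-1-w-d(\Lambda)$. The elements of $\VL_{\max}(N)$ containing $\Lambda$ correspond to the maximal totally isotropic subspaces containing $\overline N$.

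We call $\Lambda_1,\Lambda_2\in\VL_{\max}(N)$ \emph{adjacent} if $\Lambda_1\cap\Lambda_2$ is a vertex lattice with $d=n-2-w$. In that case $\kappa(\Lambda_1\cap\Lambda_2)=r$, because $\overline N$ lies in two distinct lines.

\begin{lem}\label{comb}
\begin{enumerate}
\item The scheme $Z(N)^{(i),\red}$ is non-empty and connected. Its irreducible components are the $\RZ_\Lambda^{\sharp,(i)}$ with $\Lambda\in\VL_{\max}(N)$.
\item Let $\Lambda\in\VL(N)$. Any two elements of $\VL_{\max}(N)$ containing $\Lambda$ are joined by a chain of such lattices in which consecutive members are adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The lattice $N$ lies in a maximal integral lattice of $\bL^\sharp$, whose dual is a vertex lattice. So $\VL(N)\neq\emptyset$. The assertion on components follows from the discussion above.

For connectedness we use Kneser's neighbors. Let $\Lambda_1,\Lambda_2\in\VL(N)$ with $\Lambda_1\not\subset\Lambda_2$. Choose $x\in\Lambda_2^\vee\setminus\Lambda_1^\vee$ with $px\in\Lambda_1^\vee$, and put
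\[
\Lambda'=\Lambda_1+\Zp x,\qquad \Lambda''=(\Lambda'^\vee+\Zp x)^\vee .
\]
Since $p[\Lambda',\Lambda']\subset\Zp$ and $\Lambda'^\vee+\Zp x$ is integral, both are vertex lattices. We have $\Lambda_1\subset\Lambda'\supset\Lambda''$. Their duals contain $\Lambda_1^\vee\cap\Lambda_2^\vee$, hence $N$. Moreover $\Lambda''^\vee\cap\Lambda_2^\vee$ is strictly larger than $\Lambda_1^\vee\cap\Lambda_2^\vee$. By induction, $\Lambda_1$ and $\Lambda_2$ are joined by a chain of inclusions in $\VL(N)$.

(ii) Let $P_1\neq P_2$ be maximal totally isotropic subspaces containing $\overline N$, and take $x\in P_2\setminus P_1$. Then $(P_1\cap x^\perp)+\Fp x$ is another such subspace. It meets $P_1$ in a hyperplane, and its intersection with $P_2$ is larger than $P_1\cap P_2$. Conclude by induction.
\end{proof}

\subsection{Tangent spaces}\label{tangent}

Fix a $k$-point $y$ of $\BT_\Lambda^{\sharp,(i)}$ with $\Lambda\in\VL(N)$, and apply Section \ref{prelim} to its image in $\sZ$. Put $d=d(\Lambda)$, $\kappa=\kappa(\Lambda)$ and $\Omega=\Lambda/\Lambda^\vee$, and write $(\ ,\ )$ for the bilinear form of $\Omega$. The first part of the next lemma is due to Ogus \cite[\S3]{Ogus79}.

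\begin{lem}\label{ogus}
There are vectors $\xi_j=\Phi^j\xi_0\in\Omega_k$ $(j\in\Z)$ such that $\xi_{-d},\dots,\xi_{-1}$ is a basis of $\cK$. We have $(\xi_i,\xi_j)=0$ for $|i-j|<d$, and $(\xi_i,\xi_j)\neq0$ for $|i-j|=d$.

For any $\Fp$-subspace $P\subset\Omega$, the $k$-span of $P$ and of any $m$ consecutive $\xi_j$ has dimension $\min(2d,\dim P+m)$.
\end{lem}

\begin{proof}
Taking orthogonal complements in Theorem \ref{hp} (iv) gives $\dim(\cK\cap\dots\cap\Phi^j\cK)=d-j$. Let $\xi_{-1}$ span this space for $j=d-1$. For $1\leq j\leq d$, the vector $\xi_{-j}$ lies in $\cK\cap\dots\cap\Phi^{1-j}\cK$ but not in $\Phi^{-j}\cK$. So these $d$ vectors form a basis of $\cK$, and any $2d$ consecutive $\xi_j$ form a basis of $\Omega_k$. The assertion on $(\xi_i,\xi_j)$ follows because $\cK$ is maximal totally isotropic.

Now adjoin consecutive $\xi_j$ to $P_k$ one at a time. If some step does not increase the span, then the span is $\Phi$-stable and contains some $\xi_j$. It is then equal to $\Omega_k$.
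\end{proof}

We choose $e_-$ to be a lift of $\xi_0$. This is possible: any lift $m$ lies in $M\setminus M'$, so we can scale $e_+$ to get $[m,e_+]=1$ and take $e_-=m-Q(m)e_+$. Here we use $e_+\in pM'\subset p\Lambda_W\subset\Lambda_W^\vee$.

By \eqref{gamma}, all $\gamma_j$ lie in $p\Lambda_W\subset M\cap M'$. Hence $\fv\subset\fm$. Identify $p\Lambda_W/p\Lambda_W^\vee$ with $\Omega_k$ by dividing by $p$. Under this identification:
\begin{itemize}
\item $\gamma_0$ maps to $\xi_0$, and $\gamma_1,\dots,\gamma_j$ span the same space as $\xi_1,\dots,\xi_j$;
\item $pM'$ maps onto $\cK$, and $p(M\cap M')$ maps onto the span of $\xi_{1-d},\dots,\xi_{-1}$;
\item $N\cap p\Lambda$ maps onto an $\Fp$-subspace $N_\Omega\subset\Omega$ of dimension $\kappa-s$.
\end{itemize}

\begin{prop}\label{Dlocal}
\begin{enumerate}
\item The scheme $\sD_W$ is regular outside its supersingular locus.
\item We have $D(k)=Z(N)(k)$. The complete local ring $\cO_y$ of $D$ at $y$ is $R/\fa$, a complete intersection of dimension $n-1$.
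\item The embedding dimension of $\cO_y$ is $n-1+\max(0,\kappa-d)$. We have $p\notin\fm^2\cO_y$ if and only if $s=0$ and $\kappa<d$.
\end{enumerate}
\end{prop}

\begin{proof}
The non-supersingular part of $\sZ_k$ has dimension at most $n-2$ by Corollary \ref{nonss}. The supersingular part has dimension $n-2-w$ by Lemma \ref{comb}. So Proposition \ref{drinfeld} applies at every point of $\sZ(k)$. Both $R/\fa$ and the completion of $\sD_W$ are $W$-flat quotients of $R/\ff$, and they have the same generic fiber. Hence they coincide.

The generic fiber of $\sD$ is smooth, and the non-regular locus of $\sD_W$ is closed. So (i) follows from Corollary \ref{nonss}. At $y$ we have $\fa\subset\ff+\fv\subset\fm$, which gives (ii).

By Proposition \ref{drinfeld} (iii), Lemma \ref{expand} (i) and \eqref{cotangent}, the image of $\fa$ in $\fm/\fm^2$ is the span of $N$ and $\gamma_0,\dots,\gamma_{s-1}$ in the middle term of
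\[
0\to\Omega_k/\cK\to\Lambda_W^\vee/pM'\to U_{\Lambda}\otimes k\to0 .
\]
Its image on the right has dimension $r-\kappa$. Its intersection with the left term is spanned by $N_\Omega$ and $\xi_0,\dots,\xi_{s-1}$. By Lemma \ref{ogus}, this intersection has dimension
\[
\min\bigl(2d,(\kappa-s)+(d+s)\bigr)-d=\min(d,\kappa).
\]
Since $\dim\fm/\fm^2=n+r-1$, we obtain the embedding dimension.

The element $p$ corresponds to $\xi_0$. It lies in the span if $s>0$. If $s=0$, then by Lemma \ref{ogus} it lies in the span if and only if $\kappa\geq d$.
\end{proof}

\subsection{Tangent cones}

The following computation is needed only for $r=n$. In that case $w=0$. If moreover $d=n-2$, then $U_\Lambda$ is the non-split space of dimension $4$. Its quadric over $k$ is $\PP^1\times\PP^1$, with Frobenius $(a,b)\mapsto(b^p,a^p)$. Two points $(a,b)$ and $(a',b')$ have pairing $(a-a')(b-b')$ up to a scalar. Hence the subscheme
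\begin{equation}\label{curve}
Q(x)=[\sigma x,x]=0
\end{equation}
of $\PP(U_{\Lambda}\otimes k)$ is the reduced union of the curves $\{b=a^p\}$ and $\{a=b^p\}$. These two curves are smooth and irreducible of degree $p+1$, and they meet in $p^2+1$ points.

\begin{prop}\label{cone}
\begin{enumerate}
\item If $\kappa=d+1$, then $\cO_y$ has multiplicity $2$.
\item If $r=\kappa=n$ and $d=n-2$, then the tangent cone of $\cO_y$ is the product of an affine space and the affine cone defined by \eqref{curve}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I\subset R$ be generated by the $\ang x$ with $x\in N_W+p\Lambda_W$. Since $pe_-$ and $e_+$ lie in $p\Lambda_W$, the ideal $I$ is generated by $p$, $Q(t)$ and the linear forms $[x,t]$. Its image in $\fm/\fm^2$ has dimension $r-\kappa+d$. Put $H=[\Phi t,t]$, a form of degree $p+1$.

The common kernel of the forms $[x,t]$ on $M^0\otimes k$ is the image of
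\[
\{m\in M^0\cap\Lambda_W^\vee\mid[m,N]\subset pW\}.
\]
This kernel surjects onto $\overline N{}^\perp\otimes k\subset U_\Lambda\otimes k$. The restrictions of $Q(t)$ and $H$ to it are the pull-backs of $Q(x)$ and $[\sigma x,x]$. The form $Q$ is non-zero on $\overline N{}^\perp$, because $\overline N{}^\perp/\overline N$ is non-degenerate of dimension $n-r+2(\kappa-d)>0$.

In case (i) put $J=I$ and $c=3$. In case (ii) put $J=I+(H)$ and $c=p+2$. In both cases $J$ is generated by $r$ elements whose initial forms have degree less than $c$ and form a regular sequence in $\gr_\fm R$. The tangent cone of $R/J$ has the asserted property. We claim that
\begin{equation}\label{claim}
\fa+\fm^c=J+\fm^c .
\end{equation}

Put $\fb=\fm J+\fm^c$. We have $p,v_1\in I$. Also $\Phi^{-1}e_+\in p\Lambda_W$, and $[\Phi t,e_+]\equiv[t,\Phi^{-1}e_+]^p$ modulo $p\fm$. Hence $\ang{\Phi t}\equiv H$ modulo $\fm I$. For $x\in N_W+p\Lambda_W$ define
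\[
\theta(x)=\ang x-[x,\Phi e_-]H\in(J+\fb)/\fb .
\]
By Lemma \ref{expand} (ii), $f_x\equiv\theta(x)$ for $x\in N$, and $v_j\equiv\theta(\gamma_j)$ for $j\geq1$. In particular $\fp\fv\subset\fb$. By Proposition \ref{drinfeld} (iii), $\overline\fa=(\fa+\fb)/\fb$ is the $k$-subspace of $(J+\fb)/\fb$ spanned by $\theta(N)$, by $\theta(\gamma_1),\dots,\theta(\gamma_{s-1})$, and by $p$ if $s>0$.

The map $\theta$ kills $p\Lambda_W^\vee$, so it induces a linear map on $\Omega_k$. Since $\ang{p(M\cap M')}\subset p\fm$, we have
\[
\theta(\xi_j)=-(\xi_j,\xi_1)H\quad(1-d\leq j\leq-1),\qquad\theta(\xi_0)=p-(\xi_0,\xi_1)H .
\]
We now apply Lemma \ref{ogus}, recalling that $\dim N_\Omega=\kappa-s$.
\begin{itemize}
\item In case (i), $H\in\fb$. So $\overline\fa$ contains $\theta(N_\Omega)$ and $\theta(\xi_j)$ for $1-d\leq j\leq s-1$. These arguments span $\Omega_k$.
\item In case (ii) with $d\geq2$, $\overline\fa$ contains $\theta(N_\Omega)$ and $\theta(\xi_j)$ for $2-d\leq j\leq s-1$. These arguments span $\Omega_k$. So $\overline\fa$ contains $\theta(\xi_{1-d})$, which is a non-zero multiple of $H$.
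\item In case (ii) with $d=1$, we have $s\geq1$, because $3-s=\dim N_\Omega\leq2$. The space $\Omega_k$ is spanned by $N_\Omega$ and $\xi_1,\dots,\xi_{s-1}$. So $\overline\fa$ contains both $\theta(\xi_0)$ and $p$, whose difference is a non-zero multiple of $H$.
\end{itemize}
In every case $\overline\fa$ contains $H$, $\theta(N)$ and $\theta(p\Lambda_W)$. Thus $\fa+\fb=J+\fb$, and Nakayama's lemma gives \eqref{claim}.

Choose $g_1,\dots,g_r\in\fa$ congruent modulo $\fm^c$ to the generators of $J$, and let $\fa'$ be the ideal they generate. Their initial forms are those of the generators of $J$, which form a regular sequence of degrees less than $c$. Hence $\gr(R/\fa')=\gr(R/J)$ and $\fa'\cap\fm^c\subset\fm\fa'$. Since $\fm\fa\subset\fm\fa'+\fm^c$, the $g_i$ are linearly independent in $\fa/\fm\fa$. As $\fa$ is generated by $r$ elements, $\fa=\fa'$.
\end{proof}

\section{Structure of the Rapoport--Zink space for an arbitrary lattice}\label{struct}

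\subsection{The case $r<n$}

\begin{thm}\label{small}
If $r<n$, then $\sD$ is normal. Consequently $\sS_K=\sD$, $\RZ_{K_p}=D$ and $\RZ_{K_p}^{\red}=Z(N)^{\red}$.
\end{thm}

\begin{proof}
By Proposition \ref{Dlocal}, $\sD_W$ is Cohen--Macaulay and has dimension $n-1$ at each of its $k$-points. Its non-regular locus is the union of the images of the strata with $d<\kappa$. Such a stratum has dimension $d-1\leq r-2\leq n-3$. Serre's criterion applies.
\end{proof}

\subsection{The case $r=n$}

Now $w=0$, and the components of $Z(N)^{\red}$ have codimension one in $D$. For $\Lambda\in\VL(N)$ we have $n-\kappa=\dim\overline N\leq n-1-d$. So $\kappa\geq d+1$, with equality if $\Lambda\in\VL_{\max}(N)$.

For $y\in D(k)$, we call the irreducible components of $\Spec\cO_y$ the \emph{branches} at $y$. Each branch lies in exactly one of $D^+$ and $D^-$, and we call it positive or negative accordingly. By excellence, the points of $\RZ_{K_p}$ above $y$ correspond to the positive branches. Their complete local rings are the normalizations of these branches.

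Let $\Lambda\in\VL_{\max}(N)$ with $y\in\RZ_\Lambda^{\sharp,(i)}$. The germ $\Sigma_\Lambda\subset\Spec\cO_y$ of $\RZ_\Lambda^{\sharp,(i)}$ is regular and irreducible of codimension one. By Proposition \ref{Dlocal} (i) and excellence, $\Spec\cO_y$ is regular outside these germs.

We use Hartshorne's theorem \cite{Hartshorne}: if the irreducible components of the spectrum of a Cohen--Macaulay local ring are divided into two non-empty classes, then the two unions meet in codimension one. It has the following consequence.
\begin{itemize}
\item[$(*)$] If the branches at $y$ are divided into two non-empty classes, then some $\Sigma_\Lambda$ lies on a branch from each class.
\end{itemize}
Fix $i\in\Z$, and call $\Lambda\in\VL_{\max}(N)$ \emph{good} if $\RZ_\Lambda^{\sharp,(i)}\subset D^+\cap D^-$. Since $\RZ_\Lambda^{\sharp,(i)}$ is integral, it is enough to check this on its germ at one point.

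\begin{lem}\label{wall}
Let $\Lambda\in\VL(N)$ satisfy $d(\Lambda)=n-2$ and $\kappa(\Lambda)=n$. Let $y\in\BT_\Lambda^{\sharp,(i)}(k)$ lie in $D^+\cap D^-$. Then there is exactly one branch of each sign at $y$, and every maximal vertex lattice containing $\Lambda$ is good.
\end{lem}

\begin{proof}
Let $Y$ be the blow-up of $\Spec\cO_y$ at its closed point. By Proposition \ref{cone} (ii), the exceptional divisor is a reduced complete intersection $C_1\cup C_2$. Here each $C_j$ is irreducible of dimension $n-2$ and degree $p+1$, and $C_1\cap C_2$ is a union of $p^2+1$ linear spaces of dimension $n-3$. Hence $Y$ is Cohen--Macaulay, and it is regular at the generic points of $C_1$ and $C_2$.

The strict transform of each branch contains some $C_j$, and each $C_j$ lies on only one strict transform. As both signs occur, there are exactly two branches. Let $Y_1\supset C_1$ and $Y_2\supset C_2$ be their strict transforms.

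Let $P$ be an irreducible component of $C_1\cap C_2$. Apply Hartshorne's theorem to the local ring of $Y$ at the generic point of $P$. It shows that $Y_1\cap Y_2$ contains a prime divisor through $P$. This divisor is neither $C_1$ nor $C_2$. So it is the strict transform of $\Sigma_{\Lambda'}$ for some good $\Lambda'\supset\Lambda$. As $\Sigma_{\Lambda'}$ is regular, its strict transform meets the exceptional divisor in a linear space of dimension $n-3$, which must be $P$.

Different $P$ therefore give different $\Lambda'$, and we obtain $p^2+1$ good lattices. This is the number of isotropic lines in $U_\Lambda$, so all maximal vertex lattices containing $\Lambda$ are good.
\end{proof}

\begin{prop}\label{both}
We have $D^+(k)=D^-(k)=Z(N)(k)$. The formal scheme $D^+$ is regular along every stratum with $\kappa=d+1$.
\end{prop}

\begin{proof}
The formal scheme $D$ is flat and non-empty, so it has an $\cO$-point. Thus one of $\sZ^+$ and $\sZ^-$ has a point with good supersingular reduction. By Lemma \ref{sign}, the other one has an isogenous point over a finite extension. This point extends to $\sZ$, because $\sZ$ is finite over a Siegel moduli scheme. By Proposition \ref{unif} and the transitivity on the indices $i$, both $D^{+,(i)}$ and $D^{-,(i)}$ are non-empty.

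These two closed subsets cover the connected space $Z(N)^{(i)}$, so they meet. By $(*)$ there is a good lattice. By Lemma \ref{wall}, a lattice adjacent to a good one is good. By Lemma \ref{comb}, all elements of $\VL_{\max}(N)$ are good. This proves the first assertion.

If $\kappa=d+1$, then $\cO_y$ has multiplicity $2$ and has branches of both signs. So there is exactly one positive branch, and it has multiplicity one. A complete local domain of multiplicity one is regular.
\end{proof}

\begin{thm}\label{big}
If $r=n$, then $\nu\colon\RZ_{K_p}\to Z(N)$ is a homeomorphism. For every $\Lambda\in\VL(N)$, the reduced inverse image of $\RZ_\Lambda^{\sharp,(i)}$ maps isomorphically onto $\RZ_\Lambda^{\sharp,(i)}$.
\end{thm}

\begin{proof}
Let $\Lambda\in\VL_{\max}(N)$. By Proposition \ref{both}, the normalization $\RZ_{K_p}\to D^+$ is an isomorphism over $\BT_\Lambda^{\sharp,(i)}$. The closure of the inverse image of this stratum is finite and birational over the smooth variety $\RZ_\Lambda^{\sharp,(i)}$. So it is the image of a section
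\[
\tau_\Lambda\colon\RZ_\Lambda^{\sharp,(i)}\to\RZ_{K_p}^{\red}.
\]

Let $\Lambda_1$ and $\Lambda_2$ be adjacent. By Lemma \ref{wall}, each $k$-point of $\BT_{\Lambda_1\cap\Lambda_2}^{\sharp,(i)}$ has only one point above it. So $\tau_{\Lambda_1}$ and $\tau_{\Lambda_2}$ agree on this stratum, and hence on its closure. Now let $y\in Z(N)^{(i)}(k)$ be arbitrary. By Lemma \ref{comb} (ii), the point $\tau_\Lambda(y)$ is the same for all components $\RZ_\Lambda^{\sharp,(i)}$ through $y$.

Let $\tilde y$ be any point above $y$. There is a negative branch at $y$, so by $(*)$ the branch corresponding to $\tilde y$ contains some $\Sigma_\Lambda$. Hence $\nu^{-1}(\RZ_\Lambda^{\sharp,(i)})$ has dimension $n-2$ at $\tilde y$. The complement of the image of $\tau_\Lambda$ in this scheme is open and lies over the boundary of $\BT_\Lambda^{\sharp,(i)}$, so it has dimension less than $n-2$. Therefore $\tilde y=\tau_\Lambda(y)$.

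We conclude that the finite morphism $\nu$ is bijective on $k$-points, so it is a homeomorphism. The second assertion holds for $\Lambda\in\VL_{\max}(N)$ by the existence of $\tau_\Lambda$, and it follows for all $\Lambda\in\VL(N)$ by restriction.
\end{proof}

\begin{prop}\label{sing}
If $r=n$, then $\RZ_{K_p}$ is not regular at any point above a stratum with $\kappa\geq d+2$.
\end{prop}

\begin{proof}
For such a stratum, $\overline N$ lies in a totally isotropic subspace of dimension $n-2-d$. So the stratum lies in the closure of one with $d=n-2$ and $\kappa=n$. The non-regular locus is closed and $\nu$ is a homeomorphism. We may therefore assume that we are in the situation of Lemma \ref{wall}. We use the notation of its proof, with $Y_1$ lying over the positive branch.

Suppose that the normalization $\widetilde\cO$ of the positive branch is regular. Take a germ $\Sigma=\Sigma_{\Lambda'}$. By Proposition \ref{both} and excellence, the positive branch is regular at the generic point of $\Sigma$. So there is a unique prime divisor of $\Spec\widetilde\cO$ above $\Sigma$, and it is birational to $\Sigma$. It is the divisor of some $g\in\widetilde\cO$.

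On the normalization of $Y_1$, the pull-back $C$ of the exceptional divisor is a prime Cartier divisor birational to $C_1$. We can write $\operatorname{div}(g)=\Sigma'+aC$, where $\Sigma'$ is the strict transform of $\Sigma$ and $a\in\Z$. Intersect this with $C$ and with $n-3$ copies of the hyperplane class $-C$. The principal divisor gives $0$. The divisor $\Sigma'$ gives the multiplicity of $\Sigma$, which is $1$. The divisor $C$ gives $-\deg C_1=-(p+1)$. So $1=a(p+1)$, a contradiction.
\end{proof}

\subsection{Bruhat--Tits stratification}

For $\Lambda\in\VL(N)$, we define $\BT_{K_p,\Lambda}^{(i)}$ and $\RZ_{K_p,\Lambda}^{(i)}$ as the reduced inverse images under $\nu$ of $\BT_\Lambda^{\sharp,(i)}$ and $\RZ_\Lambda^{\sharp,(i)}$.

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorems \ref{small} and \ref{big}, $\nu$ is a homeomorphism onto $Z(N)$ and induces isomorphisms $\RZ_{K_p,\Lambda}^{(i)}\cong\RZ_\Lambda^{\sharp,(i)}$. The group $\GSpin(\bL)(\Qp)$ permutes the $\RZ_{K_p}^{(i)}$ transitively. All assertions now follow from \eqref{Zred}, Theorem \ref{hp} (iii) and Lemma \ref{comb} (i).
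\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (i) follows from Theorem \ref{small} and Proposition \ref{Dlocal}. Part (ii) follows from Propositions \ref{both} and \ref{sing}.

For (iii), recall that a complete local $W$-algebra with residue field $k$ is formally smooth if and only if it is regular and $p$ is not in the square of its maximal ideal. The condition $s=0$ says that $N$ is a direct summand of $\Lambda^\vee$. So for $r<n$ the assertion is Proposition \ref{Dlocal} (iii). For $r=n$ we have $\kappa>d$. Then $p$ lies in the square of the maximal ideal of the complete local ring of $D$, and hence of that of $\RZ_{K_p}$. So both sides of the equivalence are false.
\end{proof}

\section{Basic loci of Shimura varieties for spinor similitude groups}\label{global}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{unif},
\[
\overline{\sS}{}_K^{\bs}\cong\bI(\Q)\backslash(\RZ_{K_p}^{\red}\times\bG(\Af)/K^p).
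\]
With Theorem \ref{main1}, this gives (ii), as well as the non-emptiness and the codimension in (i).

The stabilizer in $\bI(\Q)$ of a triple $(i,\Lambda,gK^p)$ lies in a compact subgroup of $\bI(\mathbb A_f)$. It is finite because $\bV'$ is definite, and it is trivial because $K^p$ is small. So each $\BT_{K_p,\Lambda}^{(i)}\times\{gK^p\}$ maps isomorphically onto a locally closed subvariety of the basic locus. This gives the birationality in (i). It also shows that the locus where $d(\Lambda)$ has a given value $d$ is a finite disjoint union of copies of $X_d$.

By Proposition \ref{Dlocal} (i), $\sD$ is regular outside the basic locus. There $\sD^+$ is open and closed in $\sD$ and coincides with $\sS_K$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Take a $U_p$-stable lattice in $V$, and let $L$ be its multiple by a large power of $p$. Then $L$ is integral, $r=n$, and $K_p$ is a normal subgroup of $U_p$.

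Let $g\in U_p$ have image $\bar g\in\SO(L)=\SO(N)$. By \eqref{glue}, $(\bar g,\bar g)$ preserves $L^\sharp$. By weak approximation there is $\gamma\in\GSpin(\bN_\Q)(\Q)$ whose image in $\SO(N_{\Qp})$ is close to $\bar g$. After multiplying $\gamma$ by a power of $p$, we have $g\gamma_p\in K_p^\sharp$. The element $\gamma$ commutes with $\bG$ and fixes $\bX$ pointwise. So for $(x,a)\in\bX\times\bG(\mathbb A_f)$ we have, in $\sS^\sharp(\mathbb C)$,
\[
[x,ag]=[x,ag\gamma_p\gamma^p]=[x,a\gamma^p].
\]

Let $\sS_1^\sharp$ be the smooth model with prime-to-$p$ level $K^{\sharp,p}\cap\gamma^pK^{\sharp,p}(\gamma^p)^{-1}$. This group contains $K^p$. By the formula above, the morphism $\Sh_K\to\sS^\sharp$ and its composite with the action of $g$ both factor through the same morphism $\Sh_K\to\sS_1^\sharp$. In each case the second factor is a finite prime-to-$p$ Hecke map $\sS_1^\sharp\to\sS^\sharp$. So the two morphisms define the same normalization, and $g$ extends to an automorphism of $\sS_K$.

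Prime-to-$p$ Hecke maps do not change the crystal $M$. Hence $U_p/K_p$ preserves, for each $d$, the locus where $d(\Lambda)=d$. We saw that this locus is a finite disjoint union of copies of $X_d$. The scheme $\sS_K$ is normal, flat and quasi-projective, so its quotient by $U_p/K_p$ exists and is normal and flat. Quotients by finite groups commute with restriction to invariant locally closed subschemes up to universal homeomorphism. So the images of the copies of $X_d$ form the required stratification.
\end{proof}

\end{document}
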